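\documentclass[10pt,a4paper,oneside]{article}
\usepackage[english]{babel}
\usepackage{a4wide,amsmath,amsthm,amssymb}

\def\F{\mathbb{F}}
\def\Fb{\overline{\mathbb{F}}}
\def\C{\mathrm{C}}
\def\S{\mathcal{S}}
\def\B{\mathcal{B}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\PG}{PG}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\He}{He}
\renewcommand{\c}{{\bf c}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{result}[theorem]{Result}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{mtheorem}{Main Theorem}
\theoremstyle{definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{example}[theorem]{Example}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title{Lines, Baer subplanes and the small weight code words\\ of the dual code of $\PG(2,p^2)$}
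\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
When $q$ is not prime, the small weight code words of the code of points and lines of $\PG(2,q)$ are known to be linear combinations of few lines. Much less is known about the dual code.

We prove that the support of every code word of weight $w\leq p^3/20$ in the dual code of $\PG(2,p^2)$, $p$ prime, is covered by fewer than $\frac{18}{17}w/p^2$ lines and Baer subplanes. If the code word uses few symbols, then it is a linear combination of these lines and subplanes. The exponent $3$ is best possible. For $p\geq 11$ we list all code words of weight less than $3p^2-6p+3$: they are the multiples of the difference of two sets, each a line or a Baer subplane.

As an application, for $2\leq t\leq p/20-2$, every small minimal $t$-fold blocking set of $\PG(2,p^2)$ is a union of $t$ disjoint Baer subplanes. For every non-prime order $q$ of large characteristic, we also show that the small weights of the dual code cluster around the multiples of $q$.
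\end{abstract}

\noindent
{\bf Keywords: projective plane, dual code, small weight code word, Baer subplane, multiple blocking set}\\
{\bf MSC2020: 51E22, 51E21, 94B05, 14G15}

\section{Introduction}

Let $q=p^h$, with $p$ prime. We consider vectors $\c=(c_P)$ over $\F_p$ indexed by the points of the Desarguesian plane $\PG(2,q)$, and we use the same symbol for a point set and its incidence vector. The lines span the code $\C(2,q)$. Its {\em dual code} $\C(2,q)^\bot$ consists of the vectors whose entries add up to zero on every line. The {\em support} $\supp(\c)$ is the set of points $P$ with $c_P\neq 0$, and its size is the {\em weight} $w(\c)$. The entries of $\c$ are its {\em symbols} and, following \cite{DV}, the non-zero symbols are its {\em colours}. We refer to \cite{AK} for background.

The small weight code words of $\C(2,q)$ are well understood. For planes of order $p^2$, Sz\H{o}nyi and Weiner classified them up to weight about $p^3/2$.

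\begin{result}\cite{SW}
Let $q=p^2>27$. A code word of $\C(2,q)$ of weight $w<\frac{(p-1)(p-4)(p^2+1)}{2p-1}$ is a linear combination of $\lceil w/(q+1)\rceil$ lines.
\end{result}

For the dual code, the literature has concentrated on the minimum weight. It is at least $2(q+1-q/p)$ by \cite{BI} and at most $2q-\frac{q-p}{p-1}$ by \cite{KMM}; see \cite{Ad,CLMT} for recent work and for higher dimensions. In $\PG(2,p^2)$, a line or a Baer subplane meets every line in $1\pmod p$ points. The difference of two such sets is therefore in the dual code, and the upper bound comes from a Baer subplane and one of its secants. De Boeck and Van de Voorde studied the code words just above the lower bound.

\begin{result}\cite{DV}\label{res:dv}
Let $p\geq 7$. In the dual code of a projective plane of order $p^2$, a non-zero code word of weight at most $2p^2-2p+4$ is a multiple of the difference of two embedded projective or antipodal planes of order $p-1$. Neither type occurs in $\PG(2,p^2)$, so the minimum weight of $\C(2,p^2)^\bot$ lies between $2p^2-2p+5$ and $2p^2-p$.
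\end{result}

This raises the question whether lines and Baer subplanes are responsible for all code words of small weight in $\C(2,p^2)^\bot$. We show that they are, up to a weight of order $p^3$.

\begin{mtheorem}
Let $p$ be prime and let $\c$ be a non-zero code word of $\C(2,p^2)^\bot$ with $w(\c)\leq p^3/20$. Then there are an integer $k$ with $2\leq k<p/18$ and distinct sets $\B_1,\ldots,\B_k$, each a line or a Baer subplane, such that
\[
\supp(\c)\subseteq \B_1\cup\dots\cup\B_k\qquad\text{and}\qquad k(p^2+1)-k(k-1)p\leq w(\c)\leq k(p^2+p+1).
\]
Furthermore, at least one of the following holds:
\begin{itemize}
\item $\c$ is a linear combination of $\B_1,\ldots,\B_k$;
\item for some $i$, every symbol occurs fewer than $k(p+2)$ times on $\B_i$.
\end{itemize}
In particular, the first holds if $\c$ has at most $(p-2)/k$ different symbols.
\end{mtheorem}

The range is optimal up to the constant factor: there is a code word of weight $p^3+p^2-2p$ whose support needs about $p^2/2$ lines and Baer subplanes to cover it (Example \ref{ex:herm}). The second alternative does occur, already at weight $3p^2-3p$ (Example \ref{ex:odd}). Slightly below that weight we obtain a complete list, under a much weaker condition on $p$.

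\begin{theorem}\label{th:list}
Let $p\geq 11$. The non-zero code words of $\C(2,p^2)^\bot$ of weight less than $3p^2-6p+3$ are precisely the vectors $\lambda(\B_1-\B_2)$, where $\lambda\in\F_p^*$ and $\B_1\neq\B_2$ are lines or Baer subplanes. The weight of such a code word is one of
\[
2p^2-p,\quad 2p^2-2,\quad 2p^2,\quad 2p^2+p,\quad 2p^2+2p+2-2i\quad(i=0,1,2,3).
\]
\end{theorem}

In particular, for $p\geq 11$ the upper bound in Result \ref{res:dv} is exact. The first half of our argument works for every non-prime order and gives the following.

\begin{theorem}\label{th:all}
Let $q=p^h$ with $h\geq 2$, and let $\c$ be a non-zero code word of $\C(2,q)^\bot$.
\begin{itemize}
\item[(i)] If $w(\c)\leq pq/20$, then there is an integer $k$ with $2\leq k<p/18$ such that
\[
k(q+1)-k(k-1)\frac qp\leq w(\c)\leq k(q+1)+\frac{5k}{4}\cdot\frac qp.
\]
\item[(ii)] If $p\geq 11$ and $w(\c)<3(q+1)-6q/p$, then $\c$ has only two colours, $\lambda$ and $-\lambda$.
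\end{itemize}
\end{theorem}

A {\em $t$-fold blocking set} is a set meeting every line in at least $t$ points. Blokhuis, Storme and Sz\H{o}nyi \cite{BSS} showed that in planes of square order $q$, sufficiently small ones contain $t$ disjoint Baer subplanes, provided that $2\leq t<q^{1/4}/2$; see also \cite{BLSS}. For $q=p^2$, the Main Theorem allows $t$ to be of order $q^{1/2}$.

\begin{corollary}\label{cor:block}
\begin{itemize}
\item[(i)] A non-empty set of at most $p^3/20-p^2-1$ points of $\PG(2,p^2)$ that meets all lines in the same number of points modulo $p$ is a line or a union of disjoint Baer subplanes.
\item[(ii)] Let $2\leq t\leq p/20-2$. A minimal $t$-fold blocking set of $\PG(2,p^2)$ with fewer than $tp^2+(p^2+3)/2$ points is a union of $t$ disjoint Baer subplanes.
\end{itemize}
\end{corollary}

In Section \ref{sec:loc} we attach to a code word of weight $n$ a polynomial, its {\em locator}, which has degree about $n/q$ in the point coordinates and detects every point of the support. In Section \ref{sec:many} we show that, for $q=p^2$, an irreducible polynomial of this kind can only detect many points if it describes a line or a Baer subplane. Section \ref{sec:main} combines the two.

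Several ingredients are adapted from elsewhere. Obtaining a locator from a vanishing Hankel determinant is the classical method of Prony, familiar from the decoding of Reed--Solomon codes. Polynomials with $p$-th power coefficients are central to Sz\H{o}nyi's work on blocking sets \cite{Sz}, and resultants with multiplicities are used in \cite{SW}. That a Hessian vanishing on too many lines must vanish identically is an argument in the style of \cite{GK}. The final count in Section \ref{sec:many} is modelled on the method of St\"ohr and Voloch \cite{SV}.

\section{The locator of a code word}\label{sec:loc}

\subsection{Preliminaries}

In this section $q=p^h$ with $p$ odd and $h\geq 2$. We put $r=q/p$ and write $\Fb$ for the algebraic closure of $\F_p$. Powers of vectors are taken coordinatewise, and every point of $\PG(2,q)$ is represented by a fixed vector of $\F_q^3$. The letters $z,u,x$ denote triples of indeterminates. Put
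\[
L_P=P\cdot z\quad(P\in\PG(2,q)),\qquad D=(D_1,D_2,D_3)=z\times z^q.
\]
The forms $D_i$ have finitely many common projective zeros, so they have no common factor. On the line $L_P=0$ we have $D=\delta_PP$, where $\delta_P$ is a binary form of degree $q+1$ vanishing simply at the $q+1$ rational points of that line.

\begin{definition}
Let $A=\Fb[u,x]/(x\cdot u^r)$. A {\em biform} of bidegree $(a,m)$ is an element $f=f(u;x)$ of $A$ that is homogeneous of degree $a$ in $u$ and of degree $m$ in $x$. We put
\[
f^*=f(z^p;D)\in\Fb[z].
\]
This is well defined because $D\cdot z^q=0$, and it is a form of degree $pa+m(q+1)$. We say that $f$ {\em contains} the point $P\in\PG(2,q)$ if $L_P$ divides $f^*$. Equivalently, $f(u;P)$ is divisible by $P^p\cdot u$.
\end{definition}

The element $u_3$ is prime in $A$, and $A[u_3^{-1}]=\Fb[u,u_3^{-1},x_1,x_2]$. By Nagata's criterion, $A$ is a unique factorisation domain. The factors of a non-zero biform are biforms.

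We recall the resultant of two ternary forms $f,g$, of degrees $m\geq1$ and $l\geq 0$, on a line with coordinate vector $y$. This is a polynomial $\Res_y(f,g)$, homogeneous of degree $l$ in the coefficients of $f$, of degree $m$ in those of $g$, and of degree $ml$ in $y$. If $v\times v'=\mu y$, then $\mu^{ml}\Res_y(f,g)$ is the Sylvester determinant of the binary forms $f(X_0v+X_1v')$ and $g(X_0v+X_1v')$. We use the following standard property.
\begin{itemize}
\item[(R)] Suppose that the coefficients lie in a local ring with maximal ideal $\mathfrak m$, and that $y\not\equiv0\pmod{\mathfrak m}$. If, modulo $\mathfrak m$, the restrictions of $f$ and $g$ to the line are both divisible by a binary form of degree $j\leq m$, then $\Res_y(f,g)\in\mathfrak m^j$.
\end{itemize}
Indeed, the Sylvester matrix then has corank at least $j$ modulo $\mathfrak m$. Here the zero form counts as divisible by every form.

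\begin{lemma}\label{lem:count}
Let $f,g$ be coprime biforms of bidegrees $(a,m)$ and $(b,l)$, with $m\geq 1$. Then $R(f,g)=\Res_{u^r}(f,g)$, taken with respect to $x$, is a non-zero form in $u$ of degree
\[
al+bm+rml.
\]
At most this many points are contained in both $f$ and $g$.
\end{lemma}
\begin{proof}
The biforms remain coprime in the localisation $A\otimes_{\Fb[u]}\Fb(u)$, which is the homogeneous coordinate ring of the line $x\cdot u^r=0$. So $R(f,g)\neq0$. Suppose that both contain $P$. If $P^p\cdot u=0$, then $P\cdot u^r=(P^p\cdot u)^r=0$, so $P$ is a common zero of $f$ and $g$ on that line. Hence $P^p\cdot u$ divides $R(f,g)$.
\end{proof}

For a biform $f$ and a vector $y\in\Fb^3$, we have
\begin{align}\label{eq:taylor}
f^*(z+Xy)\equiv f\big(z^p;\,D+X(y\times z^q)\big)\pmod{X^p}.
\end{align}
The vector product of $D$ and $y\times z^q$ is $\pm(D\cdot y)z^q$.

Let $\pi\in\Fb[z]$ be an irreducible form. We write $\tilde\pi$ for the irreducible form in $u$ with $\tilde\pi(z^p)=\pi^p$; every irreducible form in $u$ arises in this way, and $\tilde\pi$ is prime in $A$. We write $f_\pi$ for the restriction of $f(z^p;x)$ to the line $x\cdot z^q=0$, taken over the fraction field of $\Fb[z]/(\pi)$. The vector $D$ defines a point of this line.

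\begin{lemma}\label{lem:local}
Let $f$ be a biform of bidegree $(a,m)$.
\begin{itemize}
\item[(i)] If $f_\pi=0$, then $\tilde\pi$ divides $f$.
\item[(ii)] If $\pi^j$ divides $f^*$ and $j\leq p$, then $f_\pi$ vanishes to order at least $j$ at $D$. In particular, if also $j>m$, then $\tilde\pi$ divides $f$.
\end{itemize}
\end{lemma}
\begin{proof}
(i) Choose $i$ such that $\tilde\pi$ does not divide $u_i$. In $A[u_i^{-1}]$ we can eliminate $x_i$, and $f_\pi=0$ says that all coefficients of the resulting binary form are divisible by $\tilde\pi$. So $\tilde\pi$ divides $u_i^Nf$ for some $N$, and hence it divides $f$.

(ii) Choose $y$ such that $\pi$ does not divide $D\cdot y$. Modulo $\pi$, the vectors $D$ and $y\times z^q$ span the line $x\cdot z^q=0$, and $\pi(z+Xy)^j$ is divisible by $X^j$. Now apply \eqref{eq:taylor}.
\end{proof}

\subsection{Existence of the locator}

\begin{notation}\label{not}
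From now on, $\c$ is a non-zero code word of $\C(2,q)^\bot$ with support $\S$ and weight $n<(p+1)q/4$. No line meets $\S$ in exactly one point, so $n\geq q+2$. We put
\[
\xi=\sum_{P\in\S}\frac{c_P}{L_P}\,P\in\Fb(z)^3 .
\]
\end{notation}

Adding the line sums over a pencil gives $\sum c_P=0$. Therefore the form $\sum c_PL_P^{q-1}$ vanishes at every $z\in\F_q^3$. Its degree is less than $q$, so
\begin{align}\label{eq:power}
\sum_{P\in\S}c_PL_P^{q-1}=0.
\end{align}
These two identities say that $\xi\cdot z=\xi\cdot z^q=0$. Hence
\[
\xi=\rho D
\]
for a homogeneous rational function $\rho\neq0$ of degree $-q-2$. Since the $D_i$ have no common factor, the denominator of $\rho$ in lowest terms is exactly $\prod_{P\in\S}L_P$.

\begin{proposition}\label{prop:exist}
There are integers $e\geq0$ and $k$, with $2\leq k\leq 2n/q$, and coprime biforms $\Psi$ and $\Gamma$ of bidegrees $(e,k)$ and $(e+r,k-2)$, such that $\Psi^*\neq0$ and
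\begin{align}\label{eq:loc}
\rho\,\Psi^*=\Gamma^*.
\end{align}
\end{proposition}
\begin{proof}
Put $z=(s,t,1)$, $\alpha=s^q-s$ and $\beta=t^q-t$, so that $D_1=-\beta$ and $D_2=\alpha$. Let
\[
\sigma_{i,j}=\sum_{P\in\S} c_P\frac{P_1^iP_2^j}{L_P^{i+j}},\qquad \sigma_i=\sigma_{i,0}.
\]
Differentiate \eqref{eq:power} $i$ times with respect to $s$ and $j$ times with respect to $t$, and use $L_P^q=L_P+P_1\alpha+P_2\beta$. This gives
\begin{align}\label{eq:rec}
\sigma_{i,j}+\alpha\sigma_{i+1,j}+\beta\sigma_{i,j+1}=0\qquad(i+j\leq p-1).
\end{align}
As a rational function of $s$ over $\Fb(t)$, each $\sigma_{0,j}$ has degree at most $0$. By \eqref{eq:rec} and induction on $i$, the degree of $\sigma_{i,j}$ in $s$ is at most $-iq$ whenever $i+j\leq p$.

Let $K=\lfloor 2n/q\rfloor$, so that $2\leq K\leq (p-1)/2$. We claim that
\begin{align}\label{eq:hankel}
\det(\sigma_{i+j})_{0\leq i,j\leq K}=0.
\end{align}
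This determinant has degree at most $-qK(K+1)$ in $s$. Its finite poles are zeros of the forms $L_P$ with $P\in\S$ and $P_1\neq0$, and distinct points give distinct zeros in $\Fb(t)$. The point $P$ contributes to the matrix a term of rank one, whose entries have poles of order at most $2K$. So the determinant has a pole of order at most $2K$ there. If it were non-zero, we would have $2Kn\geq qK(K+1)$, contrary to the choice of $K$. This proves \eqref{eq:hankel}.

Let $E=\Fb(s,t)$, $\tau=D_2/D_1$ and $\varphi=\rho D_1^2=-\beta\sigma_1$. The derivation $\alpha\partial_s+\beta\partial_t$ sends $\alpha$ to $-\alpha$ and $\beta$ to $-\beta$. By \eqref{eq:rec} it sends $\sigma_1$ to $\sigma_1$. So it annihilates $\tau$ and $\varphi$. Since $[E:E^p]=p^2$ and $\tau\notin E^p$, its field of constants is $E^p(\tau)$. Thus $\varphi\in E^p(\tau)$.

On $E^p(\tau)$, the derivation $\partial=\beta\partial_s$ satisfies $\partial\tau=1$ and has field of constants $E^p$. Moreover,
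\[
\frac{\partial^m\varphi}{m!}=(-\beta)^{m+1}\sigma_{m+1}\qquad(0\leq m<p).
\]
Consider the Wronskian, with respect to $\partial$, of the $2K$ elements
\[
1,\ \tau,\ \ldots,\ \tau^{K-2},\quad \varphi,\ \tau\varphi,\ \ldots,\ \tau^K\varphi .
\]
Divide the row of $m$-th derivatives by $m!$. The matrix is block triangular, and its first block has determinant $1$. After column operations, the second block has entries $(-\beta)^{m-j+1}\sigma_{m-j+1}$, for $K-1\leq m\leq 2K-1$ and $0\leq j\leq K$; here we use that $\sigma_0=0$. So the Wronskian vanishes by \eqref{eq:hankel}, and the $2K$ elements are linearly dependent over $E^p$.

As $1,\tau,\ldots,\tau^{K}$ are independent over $E^p$, we obtain polynomials $\psi,\gamma$ over $E^p=\Fb(s^p,t^p)$, of degrees at most $K$ and $K-2$, with $\psi(\tau)\varphi=\gamma(\tau)$ and $\psi(\tau)\neq0$. Multiply by $D_1^{K-2}$, clear denominators and homogenise. This gives biforms $\Psi,\Gamma$ of degrees $K$ and $K-2$ in $x$ for which \eqref{eq:loc} holds at $z_3=1$. After multiplying one of them by a power of $u_3$, the degree of $\Gamma$ in $u$ exceeds that of $\Psi$ by $r$. Both sides of \eqref{eq:loc} then have the same degree, so \eqref{eq:loc} holds identically. Finally, divide $\Psi$ and $\Gamma$ by their greatest common divisor in $A$. We have $k\geq2$ because $\Gamma\neq0$.
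\end{proof}

We fix such a pair and call $\Psi$ the {\em locator} of $\c$. By \eqref{eq:loc}, it contains every point of $\S$. For example, the difference of two lines has as its locator the product of their equations.

\subsection{The degrees of the locator}

In this subsection, $\Psi_1$ is a non-constant factor of $\Psi$, possibly $\Psi$ itself. Its bidegree is $(e_1,k_1)$, and $n_1$ is the number of points of $\S$ that it contains.

\begin{proposition}\label{prop:first}
We have $k_1\geq1$, no irreducible form divides $\Psi_1^*$ more than $k_1$ times, and
\begin{align}\label{eq:I}
k_1\big(q+1-e-(k-1)r\big)+(p-k+2)e_1\leq n_1\leq k_1(q+1)+pe_1 .
\end{align}
In particular,
\begin{align}\label{eq:Itot}
k(q+1)-k(k-1)r+(p-2k+2)e\leq n\leq k(q+1)+pe .
\end{align}
\end{proposition}
\begin{proof}
Let $\pi\in\Fb[z]$ be an irreducible form. If $\tilde\pi$ divided $\Psi$, then $\pi^p$ would divide $\Psi^*$, and $\pi^{p-1}$ would divide $\Gamma^*$ by \eqref{eq:loc}. Since $p-1>k-2$, Lemma \ref{lem:local} would show that $\tilde\pi$ divides $\Gamma$, a contradiction. So $k_1\geq1$, and by the same lemma the multiplicity $j$ of $\pi$ in $\Psi_1^*$ is at most $k_1$.

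The upper bound in \eqref{eq:I} is the degree of $\Psi_1^*$. For the lower bound, put $j'=j-1$ if $\pi=L_P$ for a point $P\in\S$ contained in $\Psi_1$, and $j'=j$ otherwise. Then $\pi^{j'}$ divides both $\Psi_1^*$ and $\Gamma^*$. By Lemma \ref{lem:local}(ii), the binary forms $(\Psi_1)_\pi$ and $\Gamma_\pi$ are both divisible by a form of degree $j'$. The residue field of $\Fb[u]_{(\tilde\pi)}$ embeds in the fraction field of $\Fb[z]/(\pi)$ via $u\mapsto z^p$, and the degree of a greatest common divisor does not change under field extension. So (R) shows that $\tilde\pi^{j'}$ divides $R(\Psi_1,\Gamma)$. Summing over $\pi$ and using Lemma \ref{lem:count}, we find
\[
k_1(q+1)+pe_1-n_1\leq (k-2)e_1+(e+r)k_1+rk_1(k-2),
\]
which is the lower bound in \eqref{eq:I}.
\end{proof}

The next inequality comes from the points outside the support.

\begin{proposition}\label{prop:second}
We have
\begin{align}\label{eq:II}
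e_1\Big(q-\frac nq-e-(k-1)r\Big)\leq k_1r(e+r).
\end{align}
\end{proposition}
\begin{proof}
We may assume that $e_1\geq1$. Let $Q\in\PG(2,q)\setminus\S$ and restrict to the line $L_Q=0$. There $\xi=\rho\delta_QQ$ has at most simple poles, all at rational points. So $\rho\delta_Q^2$ is a polynomial on this line. By \eqref{eq:loc},
\[
\rho\delta_Q^2\,\Psi(z^p;Q)=\Gamma(z^p;Q)\qquad\text{on }L_Q=0 .
\]
It follows that, on the line $Q^p\cdot u=0$, the form $\Gamma(u;Q)$ is a multiple of $\Psi_1(u;Q)$.

Let $y$ be a new triple of indeterminates and take the resultant with respect to $u$:
\[
T(y)=\Res_y\big(\Psi_1(u;y^r),\Gamma(u;y^r)\big).
\]
It has degree $e_1(e+r)+rk_1(e+r)+r(k-2)e_1$. Since $\Psi_1$ and $\Gamma$ are coprime in $A$, their common zeros on the threefold $x\cdot u^r=0$ in $\mathbb P^2\times\mathbb P^2$ form a set of dimension at most one. This set does not project onto the $x$-plane, so $T\neq0$.

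For $y=Q^p$ we have $y^r=Q$. By (R), the form $T$ has multiplicity at least $e_1$ at $Q^p$, for every $Q\notin\S$. The multiplicities of a non-zero polynomial of degree $d$ at the points of $\F_q^2$ add up to at most $qd$, by the Schwartz--Zippel lemma with multiplicities \cite{DKSS}. Hence $e_1(q^2-n)\leq q\deg T$, which is \eqref{eq:II}.
\end{proof}

\begin{corollary}\label{cor:degrees}
If $n\leq pq/20$, then $k<p/18$, $p\geq37$ and $e\leq\frac54kq/p^2$. If moreover $q=p^2$, then $e_1\leq\frac65k_1$ and $n_1\geq\frac{17}{18}k_1p^2$.
\end{corollary}
\begin{proof}
We have $k\leq p/10$, and \eqref{eq:Itot} gives $\frac kp(1-\frac kp)<\frac1{20}$. So $k<p/18$, and $p\geq37$ because $k\geq2$. Also by \eqref{eq:Itot}, we have $e\leq n/(p-2k)\leq 9q/160$. Now \eqref{eq:II} for $\Psi_1=\Psi$ reads
\[
e\Big(q-\frac nq-e-(2k-1)r\Big)\leq kr^2,
\]
and the second factor on the left is at least $(1-\frac1{740}-\frac9{160}-\frac19)q>\frac45q$. This gives the bound on $e$.

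Let $q=p^2$, so that $r=p$ and $e<p/14$. Both $q-n/q-e-(k-1)p$ and $q+1-e-(k-1)p$ are at least $p^2-kp\geq\frac{17}{18}p^2$. So \eqref{eq:II} gives $e_1\leq\frac{18}{17}\cdot\frac{15}{14}k_1\leq\frac65k_1$, and \eqref{eq:I} gives the bound on $n_1$.
\end{proof}

\subsection{Code words with two colours}

\begin{proposition}\label{prop:two}
Let $p\geq11$ and $n<3(q+1)-6r$. Then $k=2$, the code word $\c$ has only two colours $\pm\lambda$, and $\Psi$ is a product of two biforms of degree $1$ in $x$.
\end{proposition}
\begin{proof}
We have $n<3q$, so Notation \ref{not} applies and $k\leq5$. The expression $k(q+1)-k(k-1)r$ increases with $k$ in this range, so \eqref{eq:Itot} forces $k=2$. Thus $\Gamma$ is a form in $u$ of degree $e+r$.

Write $\Psi=x^{\mathrm T}M(u)x$ with $M$ symmetric, and put $\Delta=-4(u^r)^{\mathrm T}\mathrm{adj}(M)u^r$. This is a form in $u$ of degree $2(e+r)$. If $v\times v'=\mu u^r$, then the binary form $\Psi(u;X_0v+X_1v')$ has discriminant $\mu^2\Delta$.

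Let $P\in\S$ and choose $y$ with $P\cdot y\neq0$. Since $L_P$ divides $\Psi^*$, we have
\[
\Gamma^*D=\Psi^*\xi\equiv c_P\nabla\Psi^*\pmod{L_P}.
\]
By \eqref{eq:taylor}, the quadratic polynomial $\Psi(z^p;D+X(y\times z^q))$ has constant term $\Psi^*$ and linear coefficient $y\cdot\nabla\Psi^*$. Taking its discriminant gives $(D\cdot y)^2\Delta^*\equiv(y\cdot\nabla\Psi^*)^2\pmod{L_P}$. As $L_P$ does not divide $D\cdot y$, we conclude that
\begin{align}\label{eq:disc}
P^p\cdot u\quad\text{divides}\quad\Gamma^2-c_P^2\Delta .
\end{align}

Suppose that none of the $(p-1)/2$ forms $\Gamma^2-\lambda^2\Delta$, $\lambda\in\F_p^*$, is zero. Then $n\leq(p-1)(e+r)$. Together with $n\geq2(q+1)-2r+(p-2)e$, from \eqref{eq:Itot}, this gives $e>q-r$. But $(p-2)e\leq n<3q$, a contradiction. So $\Gamma^2=\lambda^2\Delta$ for some $\lambda\in\F_p^*$. Hence $\Delta$ is a square and $\Psi$ factorises over $\Fb(u)$. By unique factorisation and Proposition \ref{prop:first}, it factorises in $A$ as stated.

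Finally, $P^p\cdot u$ does not divide $\Gamma$ when $P\in\S$. Otherwise $L_P^{p+1}$ would divide $\Psi^*$, contrary to Proposition \ref{prop:first}. So \eqref{eq:disc} gives $c_P^2=\lambda^2$ for all $P\in\S$.
\end{proof}

Theorem \ref{th:all} follows from \eqref{eq:Itot}, Corollary \ref{cor:degrees} and Proposition \ref{prop:two}.

\section{Biforms containing many points}\label{sec:many}

\subsection{Preliminaries}

From now on $q=p^2$, so $r=p$. A biform of degree less than $p$ in $u$ has a unique representative in $\Fb[u,x]$. For such biforms, divisibility and irreducibility mean the same in $A$ and in $\Fb[u,x]$.

We need the following standard facts about curves and surfaces over an algebraically closed field of characteristic $p$.

\begin{result}\label{res:ag}
\begin{itemize}
\item[(i)] An irreducible plane curve of degree $d$ over $\Fb$ has at most $q+1+(d-1)(d-2)p$ points in $\PG(2,q)$ if it is defined over $\F_q$ \cite{AP}, and at most $d^2$ otherwise.
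\item[(ii)] On a plane curve of degree $d$, $2\leq d<p$, the Hessian determinant is non-zero exactly at the simple points that are not inflexions. An irreducible curve of such a degree has points of this kind (see \cite{HKT}).
\item[(iii)] If $V$ is an irreducible variety and $V\to\mathbb P^2$ is a dominant morphism, then the preimage of a general line is irreducible (Bertini's theorem, see \cite{Jou}).
\item[(iv)] If $H,H'$ are divisor classes on a projective surface and $H^2>0$, then $H^2\,H'^2\leq(H\cdot H')^2$ (the Hodge index theorem).
\end{itemize}
\end{result}

\subsection{Biforms of degree one}

\begin{lemma}\label{lem:linear}
Let $f$ be an irreducible biform of bidegree $(a,1)$, $a\leq 1$, containing more than $p+2$ points. Then the points contained in $f$ form a line if $a=0$, and a Baer subplane if $a=1$.
\end{lemma}
\begin{proof}
This is clear for $a=0$. For $a=1$ we have $f=u\cdot Mx$, where $M$ is a matrix of rank at least $2$, and $f$ contains $P$ if and only if $MP\times P^p=0$.

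The equation $Mx\times x^p=0$ has degree $p+1$. It does not hold identically on a line, since the coordinates of $x^p$ have no common zero and $M$ does not vanish on a line. So it has at most $p+1$ solutions on each line. If $M$ has rank $2$, then every solution outside the kernel of $M$ has $x^p$ in the image of $M$. These solutions lie on one line, so $f$ contains at most $p+2$ points, a contradiction.

So $M$ is invertible. By Lang's theorem \cite{Lang}, $M=N^{(p)}N^{-1}$ for an invertible matrix $N$ over $\Fb$, where $N^{(p)}$ is obtained by raising the entries to the $p$-th power. The solutions in $\PG(2,\Fb)$ therefore form the subplane $N\cdot\PG(2,p)$. More than $p+2$ of them lie in $\PG(2,q)$, and these include a frame. The subplane is generated by this frame, so it is a Baer subplane of $\PG(2,q)$.
\end{proof}

\subsection{Biforms of higher degree}

\begin{theorem}\label{th:irred}
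Let $f$ be an irreducible biform of bidegree $(a,m)$, with $2\leq m<p/18$ and $a\leq\frac65m$. Then $f$ contains at most $\frac56mp^2$ points.
\end{theorem}
\begin{proof}
Note that $p\geq37$. Suppose that $f$ contains $N>\frac56mp^2$ points. By Result \ref{res:ag}(i), an irreducible plane curve of degree at most $m$ has fewer than $N-m^2$ points in $\PG(2,q)$, because
\begin{align}\label{eq:weil}
q+1+(m-1)(m-2)p+m^2\leq p^2+m^2p\leq\tfrac59mp^2 .
\end{align}
In particular, $a\geq1$. We write $\He_uf$ and $\He_xf$ for the Hessian determinants of $f$ with respect to $u$ and to $x$, and $C_u$ for the plane curve $f(u;\cdot)=0$.

\medskip
{\bf Step 1: as a form in $u$, $f$ splits into linear factors over the algebraic closure of $\Fb(x)$.}
We may assume that $a\geq2$. The Hessian of a ternary form vanishes along each of its linear factors. So $\He_uf$, which has bidegree $(3a-6,3m)$, contains every point contained in $f$. Since
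\[
3am+(3a-6)m+3pm^2\leq 4pm^2<N,
\]
Lemma \ref{lem:count} shows that $f$ divides $\He_uf$. As $3a-6<p$, this holds in $\Fb[u,x]$. The form $f$ is irreducible over $\Fb(x)$ and has degree less than $p$ in $u$, so it has no repeated factor over the algebraic closure. By Result \ref{res:ag}(ii), all its factors are linear.

\medskip
{\bf Step 2: a surface through the points $(P,P^p)$.}
By Step 1, $f$ is a multiple of $\prod_{i=1}^a(y_i\cdot u)$, where $y_1,\ldots,y_a$ are distinct points, conjugate over the function field of the $x$-plane. Let $V\subset\mathbb P^2\times\mathbb P^2$ be the irreducible surface with generic point $(x,y_1)$. Whenever $f(\cdot\,;x_0)\neq0$, specialising the factorisation shows that the linear factors of $f(\cdot\,;x_0)$ correspond to the points of $V$ above $x_0$. The coefficients of $f$, as a form in $u$, have no common factor, so $f(\cdot\,;x_0)=0$ for at most $m^2$ points $x_0$. With these exceptions, $(P,P^p)\in V$ for every point $P$ contained in $f$.

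Let $H$ and $H'$ be the classes on $V$ of the preimages of a line in the first and in the second factor. Then $H^2=a$. For general $u,u'$, the norm of the function $(y\cdot u)/(y\cdot u')$ from $V$ to the $x$-plane is $f(u;x)/f(u';x)$. So the first projection pushes the divisor $y\cdot u=0$ on $V$ forward to $C_u$. Hence $H\cdot H'=m$, and $b=H'^2$ satisfies $ab\leq m^2$ by Result \ref{res:ag}(iv).

The second projection of $V$ is dominant. Indeed, it is not constant, as $m>0$. If its image were a curve of degree $d$, then a general divisor $y\cdot u=0$ would consist of $d$ fibres, each of positive degree with respect to $H$. So $d\leq m$. But this curve would contain at least $N-m^2$ points $P^p$ of $\PG(2,q)$, contrary to \eqref{eq:weil}.

By Result \ref{res:ag}(iii), the curve $C_u$ is irreducible for general $u$. It is also reduced, because $f$ is irreducible and $m<p$. Since $m\geq2$, Result \ref{res:ag}(ii) shows that $f$ does not divide $\He_xf$.

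\medskip
{\bf Step 3: good points.}
Fix $i$ with $\partial f/\partial u_i\neq0$. Call a point contained in $f$ {\em good} if it is contained in neither $\He_xf$ nor $\partial f/\partial u_i$. These biforms have bidegrees $(3a,3m-6)$ and $(a-1,m)$. By Lemma \ref{lem:count}, the number $N'$ of good points satisfies
\begin{align}\label{eq:good}
N\leq N'+3pm^2+(pm^2+2am).
\end{align}
Choose a vector $O\in\Fb^3$ so general that, for every good point $P$, the vector $u_P=O\times P^p$ is non-zero and neither $\He_xf$ nor $\partial f/\partial u_i$ vanishes at $(u_P;P)$. Since $f(u_P;P)=0$, the point $P$ is then a simple point of $C_{u_P}$ and not an inflexion. Define two forms on $\mathbb P^2\times\mathbb P^2$ by
\[
G_1=y\cdot(O\times x^p),\qquad G_2=y^p\cdot(\nabla_xf)(O\times y;x).
\]
We claim that, for every good point $P$, the point $(P,P^p)$ is an isolated intersection of $G_1=0$ and $G_2=0$ on $V$, of multiplicity $2$.

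Take affine coordinates centred at $P$, with maximal ideal $\mathfrak m$. As $\partial f/\partial u_i$ does not vanish at $(u_P;P)$, the factor $P^p\cdot u$ of $f(u;P)$ is simple, and no other factor vanishes at $u_P$. By Hensel's lemma, near $(P,P^p)$ the surface $V$ is the graph of a power series $y=g(x)$ with $g(P)=P^p$, and
\[
f(u;x)=(g(x)\cdot u)f_1(u;x),\qquad f_1(u_P;P)\neq0 .
\]
Modulo $\mathfrak m^p$ we have $x^p\equiv P^p$ and $g(x)^p\equiv P^q=P$. So, on the graph, $G_1$ is congruent modulo $\mathfrak m^p$ to a unit times $f(u_P;x)$. Thus $G_1=0$ is a smooth branch, with parameter $\varepsilon$ say, which agrees with $C_{u_P}$ modulo $\varepsilon^p$.

On this branch, $O\times y$ is a unit times $O\times x^p$, and $O\times x^p\equiv u_P\pmod{\varepsilon^p}$. Therefore $G_2$ is congruent modulo $\varepsilon^p$ to a unit times $P\cdot(\nabla_xf)(u_P;x)$. This is the polar of $P$ with respect to $C_{u_P}$. At a simple point that is not an inflexion, the polar of that point meets the curve with multiplicity exactly $2$. As $p>2$, the claim follows.

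\medskip
{\bf Step 4: the count.}
The forms $G_1$ and $G_2$ have classes $pH+H'$ and $(m-1)H+(p+a)H'$. If $N'>0$, then by Step 3 the form $G_1$ does not vanish on $V$, so it cuts out an effective $1$-cycle. The components of this cycle through the points $(P,P^p)$, with $P$ good, do not lie in $G_2=0$. All other components have non-negative degree with respect to $H$ and $H'$. Hence, in all cases,
\begin{align*}
2N'&\leq p(m-1)a+\big(p(p+a)+m-1\big)m+(p+a)b\\
&\leq mp^2+2amp+m^2p+2m^2 .
\end{align*}
Combining this with \eqref{eq:good}, and using $a\leq\frac65m$ and $p\geq37$, we find
\[
N\leq\tfrac12mp^2+\tfrac{57}{10}m^2p+\tfrac{17}5m^2\leq\tfrac12mp^2+6m^2p<\tfrac56mp^2,
\]
a contradiction.
\end{proof}

\section{Code words in $\C(2,p^2)^\bot$}\label{sec:main}

\subsection{Preliminaries}

Two distinct Baer subplanes have no frame in common, and if they share three collinear points, then they share a Baer subline. So they meet in $0$, $1$, $2$, $3$, $p+1$ or $p+2$ points. A line meets a Baer subplane in $1$ or $p+1$ points.

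The next two examples, for odd $p$, show the limits of the Main Theorem.

\begin{example}\label{ex:herm}
Let $\mathcal H$ be a Hermitian curve of $\PG(2,p^2)$ and let $\ell$ be a secant line. Then $\mathcal H-\ell$ is a code word of $\C(2,p^2)^\bot$ of weight $p^3+p^2-2p$, whose support contains $p^3-p$ points of $\mathcal H$. A non-degenerate Hermitian form restricts to a non-zero quadratic form on every Baer subplane. So a line or a Baer subplane contains at most $2p+1$ points of $\mathcal H$, and at least $(p^3-p)/(2p+1)$ of them are needed to cover the support.
\end{example}

\begin{example}\label{ex:odd}
Let $\omega\in\F_{p^2}\setminus\F_p$. For $j\in\{-1,0,1\}$ and $s,t\in\F_p$, give the affine point $(s+j\omega,t)$ the symbol $\mu_js$, where $(\mu_{-1},\mu_0,\mu_1)=(1,-2,1)$. Give all other points the symbol $0$.

For each $j$, these points form the affine part of a Baer subplane. An affine line whose slope is not in $\F_p\cup\{\infty\}$ meets each of the three parts in one point, whose coordinate $s$ is an affine function of $j$. So the symbols on this line add up to zero. Any other line meets each part in the empty set or in an affine line over $\F_p$, on which the symbols again add up to zero. We obtain a code word of weight $3p^2-3p$ that uses all colours. It is the analogue of the code word of weight $3p-3$ in planes of prime order; see \cite{Ba,ASW}.
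\end{example}

\subsection{Locators with linear factors}

\begin{lemma}\label{lem:split}
Suppose that $\Psi=\Psi_1\cdots\Psi_k$, where each $\Psi_i$ is an irreducible biform of bidegree $(e_i,1)$, $e_i\leq1$, containing more than $p+2$ points. Let $\B_i$ be the set of points contained in $\Psi_i$. Then the $\B_i$ are distinct lines or Baer subplanes, and they cover $\S$. If, for each $i$, some symbol $\lambda_i$ occurs at least $k(p+2)$ times on $\B_i$, then $\c=\sum\lambda_i\B_i$.
\end{lemma}
\begin{proof}
By Lemma \ref{lem:linear}, each $\B_i$ is a line or a Baer subplane. They cover $\S$ because $\Psi$ contains every point of $\S$. Comparing degrees, we see that $\Psi_i^*$ is a scalar multiple of $\prod_{P\in\B_i}L_P$. Note also that $e\leq k<p/2$.

If $\B_i=\B_j$ with $i\neq j$, then $\Gamma$ contains every point of $\B_i$, by \eqref{eq:loc}. But by Lemma \ref{lem:count}, at most $(k-2)+(e+p)+p(k-2)<p^2$ points are contained in both $\Psi_i$ and $\Gamma$. So the $\B_i$ are distinct, and the $\Psi_i$ are pairwise coprime.

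Write $\Psi_i=g_i(u)\cdot x$. Then $\nabla\Psi_i^*=z^q\times g_i(z^p)$. Put
\[
\xi_i=\sum_{P\in\B_i}\frac{P}{L_P}=\frac{\nabla\Psi_i^*}{\Psi_i^*},\qquad W_i=\frac{\Psi}{\Psi_i}\,\big(u^p\times g_i(u)\big).
\]
Both $\Gamma x$ and $W_i$ are vectors of biforms of bidegree $(e+p,k-1)$, and
\[
(\Gamma x)^*=\Psi^*\xi,\qquad W_i^*=\Psi^*\xi_i .
\]
If $P\in\B_i$ and $c_P=\lambda_i$, then $\xi-\lambda_i\xi_i$ has no pole along $L_P$. So every coordinate of $\Gamma x-\lambda_iW_i$ contains $P$. There are at least $k(p+2)$ such points, while
\[
e_i(k-1)+(e+p)+p(k-1)<k(p+2).
\]
By Lemma \ref{lem:count}, $\Psi_i$ divides every coordinate of $\Gamma x-\lambda_iW_i$. It also divides $W_j$ for $j\neq i$. Hence $\Psi$ divides $\Gamma x-\sum_j\lambda_jW_j$. This vector has degree $k-1$ in $x$, so it is zero. Thus $\xi=\sum\lambda_j\xi_j$, and comparing the poles along each $L_P$ gives $\c=\sum\lambda_j\B_j$.
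\end{proof}

\begin{proof}[Proof of Theorem \ref{th:list}]
Let $0<w(\c)<3p^2-6p+3$. By Proposition \ref{prop:two}, $\c$ has two colours and $\Psi=\Psi_1\Psi_2$, where $\Psi_i$ has bidegree $(e_i,1)$. These factors are irreducible by Proposition \ref{prop:first}.

From \eqref{eq:Itot} we get $(p-2)e<p^2-4p+1$, so $e\leq p-3$. By \eqref{eq:II},
\[
e_i(p^2-3-e-p)\leq p(e+p).
\]
This first gives $e_i\leq2$, so $e\leq4$. Using it once more, with $p\geq 11$, gives $e_i\leq1$.

By \eqref{eq:I}, each $\Psi_i$ contains at least $p^2-p-1$ points of $\S$. At least $2(p+2)$ of these have the same colour. By Lemma \ref{lem:split}, $\c=\lambda_1\B_1+\lambda_2\B_2$, and summing over a line gives $\lambda_1+\lambda_2=0$.

Conversely, every vector $\lambda(\B_1-\B_2)$ is a code word, of weight $|\B_1|+|\B_2|-2|\B_1\cap\B_2|$. The intersection sizes recalled above give the list of weights, all of which are less than $3p^2-6p+3$.
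\end{proof}

\subsection{The proof of the Main Theorem}

Let $0<w(\c)\leq p^3/20$. Since $w(\c)\geq p^2+2$, the prime $p$ is odd and Notation \ref{not} applies. By Corollary \ref{cor:degrees}, the locator has degree $k<p/18$ in $x$.

Let $\Psi_1$ be an irreducible factor of $\Psi$, of bidegree $(e_1,k_1)$. By Proposition \ref{prop:first} and Corollary \ref{cor:degrees}, we have $k_1\geq1$ and $e_1\leq\frac65k_1$, and $\Psi_1$ contains at least $\frac{17}{18}k_1p^2$ points. Since $\frac{17}{18}>\frac56$, Theorem \ref{th:irred} forces $k_1=1$, and then $e_1\leq1$.

So Lemma \ref{lem:split} applies. It gives the sets $\B_1,\ldots,\B_k$ and the two alternatives. The lower bound on $w(\c)$ follows from \eqref{eq:Itot}, and the upper bound from the covering. Finally, if $\c$ has at most $(p-2)/k$ symbols, then on each $\B_i$ some symbol occurs at least $k(p^2+1)/(p-2)>k(p+2)$ times. This completes the proof.\qed

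\medskip
For the application to blocking sets we use the following theorem of Blokhuis, Lov\'asz, Storme and Sz\H{o}nyi.

\begin{result}\cite{BLSS}\label{res:blss}
A minimal $t$-fold blocking set of $\PG(2,q)$, $q=p^h$, with fewer than $tq+(q+3)/2$ points meets every line in $t\pmod p$ points.
\end{result}

\begin{proof}[Proof of Corollary \ref{cor:block}]
(i) Let the set $\mathcal X$ meet every line in $t\pmod p$ points, and let $\ell$ be a line. Then $\c=\mathcal X-t\ell$ is a code word of weight at most $p^3/20$ with at most $4$ symbols. If $\c=0$, then $\mathcal X=\ell$. Otherwise the Main Theorem applies, and $4\leq(p-2)/k$. So $\mathcal X$ is a linear combination, with non-zero coefficients, of at most $k+1$ distinct lines and Baer subplanes.

Any two of these sets share at most $p+2$ points, so each has a point lying in no other. Hence all coefficients are $1$. Since $k+1<p$, the sets are pairwise disjoint. A line meets every line and every Baer subplane, so a line can only occur alone.

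(ii) By Result \ref{res:blss} and the bound on $t$, part (i) applies. The set is not a line, as $t\geq2$. So it is a union of fewer than $p$ disjoint Baer subplanes, whose number is congruent to $t$ modulo $p$.
\end{proof}

\begin{remark}
We have not tried to optimise the constant $1/20$, and we do not list all code words that satisfy the second alternative of the Main Theorem. For $q=p^h$ with $h\geq3$, the locator still exists, and we expect its factors to describe linear blocking sets. The proof of Theorem \ref{th:irred} does not extend directly, because the degree of the locator in $u$ may then exceed $p$. All our arguments use coordinates, so for non-Desarguesian planes they add nothing to Result \ref{res:dv}.
\end{remark}

\begin{thebibliography}{99}

\bibitem{Ad} S. Adriaensen. Even sets and dual projective geometric codes: a tale of cylinders. arXiv:2601.12451 (2026).
\bibitem{ASW} S. Adriaensen, T. Sz\H{o}nyi and Zs. Weiner. Multisets with few special directions and small weight codewords in Desarguesian planes. arXiv:2411.19201 (2024).
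\bibitem{AK} E.F. Assmus, Jr. and J.D. Key. {\em Designs and their Codes}. Cambridge University Press, 1992.
\bibitem{AP} Y. Aubry and M. Perret. A Weil theorem for singular curves. In: {\em Arithmetic, Geometry and Coding Theory (Luminy, 1993)}, de Gruyter, 1996, 1--7.
\bibitem{Ba} B. Bagchi. The fourth smallest Hamming weight in the code of the projective plane over $\mathbb Z/p\mathbb Z$. arXiv:1712.07391 (2017).
\bibitem{BI} B. Bagchi and S.P. Inamdar. Projective geometric codes. {\em J. Combin. Theory Ser. A} {\bf 99} (2002), 128--142.
\bibitem{BLSS} A. Blokhuis, L. Lov\'asz, L. Storme and T. Sz\H{o}nyi. On multiple blocking sets in Galois planes. {\em Adv. Geom.} {\bf 7} (2007), 39--53.
\bibitem{BSS} A. Blokhuis, L. Storme and T. Sz\H{o}nyi. Lacunary polynomials, multiple blocking sets and Baer subplanes. {\em J. London Math. Soc. (2)} {\bf 60} (1999), 321--332.
\bibitem{CLMT} B. Csajb\'ok, G. Longobardi, G. Marino and R. Trombetti. A lower bound on the minimum weight of some geometric codes. arXiv:2510.04307 (2025).
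\bibitem{DV} M. De Boeck and G. Van de Voorde. Embedded antipodal planes and the minimum weight of the dual code of points and lines in projective planes of order $p^2$. arXiv:2203.16129 (2022).
\bibitem{DKSS} Z. Dvir, S. Kopparty, S. Saraf and M. Sudan. Extensions to the method of multiplicities, with applications to Kakeya sets and mergers. {\em SIAM J. Comput.} {\bf 42} (2013), 2305--2328.
\bibitem{GK} L. Guth and N.H. Katz. Algebraic methods in discrete analogs of the Kakeya problem. {\em Adv. Math.} {\bf 225} (2010), 2828--2839.
\bibitem{HKT} J.W.P. Hirschfeld, G. Korchm\'aros and F. Torres. {\em Algebraic Curves over a Finite Field}. Princeton University Press, 2008.
\bibitem{Jou} J.-P. Jouanolou. {\em Th\'eor\`emes de Bertini et applications}. Birkh\"auser, 1983.
\bibitem{KMM} J.D. Key, T.P. McDonough and V.C. Mavron. An upper bound for the minimum weight of the dual codes of desarguesian planes. {\em European J. Combin.} {\bf 30} (2009), 220--229.
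\bibitem{Lang} S. Lang. Algebraic groups over finite fields. {\em Amer. J. Math.} {\bf 78} (1956), 555--563.
\bibitem{SV} K.-O. St\"ohr and J.F. Voloch. Weierstrass points and curves over finite fields. {\em Proc. London Math. Soc. (3)} {\bf 52} (1986), 1--19.
\bibitem{Sz} T. Sz\H{o}nyi. Blocking sets in Desarguesian affine and projective planes. {\em Finite Fields Appl.} {\bf 3} (1997), 187--202.
\bibitem{SW} T. Sz\H{o}nyi and Zs. Weiner. Stability of $k$ mod $p$ multisets and small weight codewords of the code generated by the lines of $\PG(2,q)$. {\em J. Combin. Theory Ser. A} {\bf 157} (2018), 321--333.

\end{thebibliography}
\end{document}
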